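\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\jd}{\langle d\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
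\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Anisotropic Calder\'on problem for unbounded potentials]{The anisotropic Calder\'on problem at any fixed frequency for potentials in $L^{n/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a potential in $L^{n/2}$ on an arbitrary compact connected Riemannian manifold of dimension $n\ge3$ is determined by the Cauchy data at any one frequency, measured on any nonempty open part of the boundary. On surfaces the same holds for potentials in $L^r$, $r>1$. This removes the restrictions on the geometry, the frequency and the perturbation in [S.~Ma, S.~K.~Sahoo and M.~Salo, arXiv:2207.02623], and it extends a recent theorem of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann from bounded potentials to the scale invariant class. The proof solves a pair of Schr\"odinger equations on a product manifold by combining H\"ormander's $L^2$ method with the Stein--Tomas theorem.
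\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary. Fix a nonempty open set $\Gamma\subset\partial M$ and a frequency $\lambda\ge0$. We study the weak solutions $u\in H^1(M)$ of
\begin{equation}\label{eq:bvp}
(-\Delta_g+q-\lambda^2)u=0\quad\text{in }M,\qquad \supp(u|_{\partial M})\subset\Gamma .
\end{equation}
The potential $q$ is complex valued and belongs to $L^r(M)$. Throughout the paper,
\begin{equation}\label{eq:r}
r=\frac n2\ \text{ if } n\ge3,\qquad 1<r\le2\ \text{ if }n=2,\qquad p:=2r'=\frac{2r}{r-1}.
\end{equation}
Since $H^1(M)\subset L^p(M)$, a solution has a normal derivative in $H^{-1/2}(\partial M)$, given by
\[
\langle\partial_\nu u,v|_{\partial M}\rangle=\int_M\big(\nabla u\cdot\nabla v+(q-\lambda^2)uv\big)\,dV_g,\qquad v\in H^1(M).
\]
The measurements are described by the Cauchy data set
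\[
C_q^{\lambda,\Gamma}:=\{(u|_{\partial M},\partial_\nu u|_\Gamma)\,:\,u\in H^1(M)\text{ solves \eqref{eq:bvp}}\}.
\]
When $\lambda^2$ is not a Dirichlet eigenvalue of $-\Delta_g+q$, this set is the graph of the Dirichlet to Neumann map $\Lambda_q^\lambda$, with both input and output restricted to $\Gamma$. Our first result says that it always determines the potential.

\begin{theorem}\label{thm:1}
Let $q_1,q_2\in L^r(M)$, with $r$ as in \eqref{eq:r}. If $C_{q_1}^{\lambda,\Gamma}\subset C_{q_2}^{\lambda,\Gamma}$ for one $\lambda\ge0$ and one nonempty open set $\Gamma\subset\partial M$, then $q_1=q_2$ in $M$.
\end{theorem}

\begin{remark}
For $n\ge3$ the exponent $n/2$ cannot be lowered, because the direct problem in $H^1$ degenerates below it. Take $q=-c|x|^{-2-a}$ with $a,c>0$ in the Euclidean unit ball, and $\lambda=0$. Each spherical harmonic component of a solution is $|x|^{1-n/2}$ times a Bessel function of $2\sqrt c\,|x|^{-a/2}/a$, and it has infinite energy unless it vanishes. Hence the Cauchy data set is $\{0\}$ for every $c$, although $q\in L^{\tilde r}$ for all $\tilde r<n/(2+a)$.
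\end{remark}

For $\Gamma=\partial M$ we obtain the following statement.

\begin{corollary}\label{cor:1}
Let $q_1,q_2\in L^r(M)$, and suppose that $\lambda^2$ is a Dirichlet eigenvalue of neither operator $-\Delta_g+q_j$. If $\Lambda_{q_1}^\lambda=\Lambda_{q_2}^\lambda$, then $q_1=q_2$ in $M$.
\end{corollary}

Theorem \ref{thm:1} follows from our second result, which also gives injectivity of the linearized problem.

\begin{theorem}\label{thm:2}
Let $q_1,q_2,f\in L^r(M)$. Suppose that $\int_M fu_1u_2\,dV_g=0$ whenever $u_j\in H^1(M)$ solves \eqref{eq:bvp} with $q=q_j$, $j=1,2$. Then $f=0$ in $M$.
\end{theorem}

Let us compare these results with earlier work. Ma, Sahoo and Salo \cite{MSS}, extending \cite{UW}, proved Corollary \ref{cor:1} for $q_j\in H^s(M)$ on simple manifolds ($s>n/2$) and on nontrapping manifolds with stably invertible ray transform ($s>n/2+1$). They require $\lambda$ to exceed a threshold that depends on $\norm{q_j}_{H^s}$ and on the ratio $\norm{q_1-q_2}_{H^s}/\norm{q_1-q_2}_{L^2}$. Related high frequency results are in \cite{StA,CKSU}. At an arbitrary frequency and for $n\ge3$, the classical method of complex geometrical optics \cite{SU,DKSU} needs a conformal product structure.

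The geometric restrictions were lifted in 2026. The preprint \cite{OAI} shows that local data determine a smooth metric. Smooth potentials on an arbitrary manifold were then recovered from full data in \cite{CJLT}. The work closest to ours is that of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite[Theorem 1.5 and Corollary 1.6]{CFKU}, who prove Theorems \ref{thm:1} and \ref{thm:2} for $q_j\in L^\infty(M)$ and $f\in L^2(M)$. This already contains the uniqueness theorems of \cite{MSS}. They also treat smooth magnetic potentials and unknown metrics, which we do not. Our contribution is the passage from $L^\infty$ to $L^{n/2}$.

As far as we know, potentials in $L^{n/2}$ had been recovered only in special geometries: in Euclidean domains \cite{Cha,Nac} and on admissible manifolds \cite{DKS}, with a partial data version in \cite{Tzo}. See \cite{CGO} for recent work on the Euclidean problem with local data. For $n=2$, local data for regular potentials were treated in \cite{IUY,GT}, and full data for unbounded potentials on surfaces in \cite{Ma}. The whole range $r>1$ was reached for planar domains with full data in \cite{CW,Fei}.

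We prove Theorem \ref{thm:2} by constructing functions $W(x,y)$ that solve the first equation in $x$ and the second in $y$, and whose restriction to the diagonal approximates a given test function. The geometry behind the construction is that of \cite{OAI,CFKU}: one uses negatively curved conformal metrics, whose distance functions are convex. Our conformal factor \eqref{eq:rho} is a variant of theirs. The observation that this convexity gives an $L^2$ estimate by integration by parts on the product is made in \cite{CFKU}. Those papers continue a mixed Green kernel towards the diagonal. We instead treat the two commuting equations as a complex, in the manner of H\"ormander's solution of the $\bar\partial$ equation \cite{Hor}. This gives a determined elliptic system with a right inverse. Its spectral calculus provides analogues of the spaces of Haberman and Tataru \cite{HT,Hab}, in which a potential in $L^{n/2}$ is a perturbation.

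Section \ref{sec:pre} collects facts on unique continuation, and Section \ref{sec:loc} reduces Theorem \ref{thm:2} to a problem in a ball. In Section \ref{sec:proof} we state the solvability result, Theorem \ref{thm:solve}, and deduce the main theorems. Sections \ref{sec:L2} and \ref{sec:Lp} prove Theorem \ref{thm:solve}.

\section{Preliminaries on unique continuation}\label{sec:pre}

From now on we absorb $-\lambda^2$ into the potentials and write $\cL=-\Delta_g+q$ and $\cL_j=-\Delta_g+q_j$. Solutions are always in $H^1_{\rm loc}$. Multiplication by $q\in L^r$ maps $L^p$ to $L^{p'}\subset H^{-1}$. Splitting $q$ into a bounded function and a function with small $L^r$ norm shows that $\cL:H^1_0\to H^{-1}$ is Fredholm of index zero. It also gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\norm{u}_{H^1(\Omega')}\le C\big(\norm{u}_{L^2(\Omega)}+\norm{\cL u}_{L^{p'}(\Omega)}\big),\qquad \Omega'\Subset\Omega .
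\end{equation}

\begin{lemma}\label{lem:carl}
Let $x_0$ be an interior point, and let $\psi$ be smooth with $\psi(x_0)=0$ and $d\psi(x_0)\ne0$. There are a neighborhood $V$ of $x_0$ and $\phi\in C^\infty(\overline V)$, with $\phi(x_0)=0$ and $\phi<0$ on $\{\psi\le0\}\setminus\{x_0\}$, such that
\begin{equation}\label{eq:carl}
\norm{e^{\tau\phi}\chi u}_{L^p}\le C\norm{e^{\tau\phi}\chi\cL u}_{L^{p'}}+C_\chi\norm{e^{\tau\phi}(|u|+|\nabla u|)}_{L^2(\supp d\chi)}
\end{equation}
for all $\tau\ge\tau_0$, $\chi\in C_c^\infty(V)$, and $u\in H^1_{\rm loc}(V)$ with $\cL u\in L^{p'}_{\rm loc}(V)$.
\end{lemma}

\begin{proof}
We first need the estimate
\begin{equation}\label{eq:carl0}
\norm{e^{\tau\phi}v}_{L^p}\le C\norm{e^{\tau\phi}\Delta_gv}_{L^{p'}},\qquad v\in C_c^\infty(V),\quad\tau\ge\tau_0 .
\end{equation}
Use coordinates centered at $x_0$. For $n\ge3$ we have $p=2n/(n-2)$, and \eqref{eq:carl0} is known to hold for small $V$ whenever $\phi$ is strongly pseudoconvex at $x_0$; see \cite{DSF} and \cite[Section 8]{KT}, which extend \cite{Sog}. The function $\phi=e^{A(\psi-|x|^2)}-1$ is strongly pseudoconvex for large $A$.

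For $n=2$ take isothermal coordinates with $\psi=x_2+O(|x|^2)$, and let $\phi=x_2-A(x_1^2-x_2^2)$ with $A$ large. Then $\phi=\operatorname{Re}F$ with $F$ holomorphic. The mapping properties of the Cauchy transform give
\[
\norm{e^{\tau F}v}_{L^p}\le C\norm{e^{\tau F}\bar\partial v}_{L^2}=C\norm{e^{\tau\bar F}\bar\partial v}_{L^2}\le C\norm{e^{\tau\bar F}\partial\bar\partial v}_{L^{p'}} .
\]

In both cases \eqref{eq:carl0} extends by density to $v=\chi u\in W^{2,p'}$. The potential is absorbed once $\norm{q}_{L^r(V)}$ is small.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\Omega$ be a connected open subset of the interior, $B\subset\Omega$ a ball, and $K\subset\Omega$ a compact set. There are $C>0$ and $\theta\in(0,1)$ such that $\norm{u}_{L^2(K)}\le C\norm{u}_{L^2(B)}^\theta\norm{u}_{L^2(\Omega)}^{1-\theta}$ whenever $\cL u=0$ in $\Omega$. In particular, a solution that vanishes in $B$ vanishes in $\Omega$.
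\end{lemma}

\begin{proof}
Let $\Omega_0\supset B$ be the set of points with a neighborhood on which such an estimate holds. By \eqref{eq:cacc} it then holds in $H^1$ on compact subsets of $\Omega_0$. If $\Omega_0\neq\Omega$, some small geodesic ball $\{\psi>0\}\subset\Omega_0$ has a boundary point $x_0\in\Omega\setminus\Omega_0$. Apply \eqref{eq:carl} with $\chi=1$ near $x_0$. For small $\delta>0$ the set $\supp d\chi\cap\{\phi\ge-2\delta\}$ is compact in $\Omega_0$. So if $\norm{u}_{L^2(\Omega)}=1$, the $L^2$ norm of $u$ on $\{\chi=1,\ \phi>-\delta\}$ is at most $Ce^{C\tau}\norm{u}_{L^2(B)}^\theta+Ce^{-\delta\tau}$. Optimizing in $\tau$ gives $x_0\in\Omega_0$, a contradiction.
\end{proof}

The next lemma passes from products of solutions to sums of products.

\begin{lemma}\label{lem:tensor}
Let $\Omega'\Subset\Omega$ be coordinate balls, and let $E_j\subset L^2(\Omega)$ be spaces of solutions of $\cL_ju=0$. If a bilinear form on $E_1\times E_2$ satisfies $|\beta(u,v)|\le\norm{u}_{H^1(\Omega')}\norm{v}_{H^1(\Omega')}$, then for all finite sums
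\[
\Big|\sum_i\beta(u_i,v_i)\Big|\le C\Big\|\sum_iu_i(x)v_i(y)\Big\|_{L^2(\Omega\times\Omega)} .
\]
The constant depends only on the balls and on the constants in \eqref{eq:cacc}.
\end{lemma}

\begin{proof}
Insert $n$ nested balls between $\Omega'$ and $\Omega$. By \eqref{eq:cacc}, the restriction $E_j\to H^1(\Omega')$ factors through $n$ embeddings $H^1\to L^2$, each with singular values $O(i^{-1/n})$. Hence it is Hilbert--Schmidt. By the singular value decomposition, $W=\sum u_i\otimes v_i$ can be written as $\sum\mu_i\,e_i\otimes e_i'$ with orthonormal families of solutions and $|\mu_i|\le\norm{W}_{L^2}$. The claim follows from Cauchy--Schwarz.
\end{proof}

We call $W\in H^1_{\rm loc}$ a \emph{joint solution} if $\cL_{1}W=0$ in $x$ and $\cL_{2}W=0$ in $y$. The solutions of $\cL_ju=0$ form a closed subspace of $L^2(\Omega)$, and a joint solution in $L^2(\Omega\times\Omega)$ is fixed by the orthogonal projection in each variable. It is therefore an $L^2$ limit of finite sums of products of solutions. Applying Lemma \ref{lem:tensor} to $\beta(u,v)=\int_{\Omega'}fuv$ with $f\in L^r$, we see that the restriction to the diagonal $W^\Delta(x)=W(x,x)$ is well defined and
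\begin{equation}\label{eq:trace}
\norm{W^\Delta}_{L^{r'}(\Omega')}\le C\norm{W}_{L^2(\Omega\times\Omega)} .
\end{equation}

\section{Reduction to a local problem}\label{sec:loc}

For $c>0$ and $x\in\R^n$ put
\[
\omega=x_n+c|x|^2,\qquad X_a=\{\omega<a\},\qquad X=X_1 .
\]
The sets $X_a$ are Euclidean balls.

\begin{proposition}\label{prop:loc}
Suppose that Theorem \ref{thm:2} fails. Then there are $c,\delta>0$, a smooth metric $g$ on $\R^n$ with $\Hess_g\omega\ge cg$, and $q_1,q_2,f_0\in L^r(X)$ such that $0\in\supp f_0\subset\{\omega\le0\}$ and
\begin{equation}\label{eq:loc}
\Big|\int f_0u_1u_2\,dV_g\Big|\le C\norm{u_1}_{H^1(X_{-3\delta})}\norm{u_2}_{H^1(X_{-3\delta})}
\end{equation}
whenever $\cL_ju_j=0$ in $X_{1/2}$.
\end{proposition}

Let $f\ne0$ satisfy the hypothesis of Theorem \ref{thm:2}. Push $\partial M$ outwards over a compact subset of $\Gamma$ to obtain a larger manifold $M_1$. Extend $q_j$ and $f$ by zero, and fix a ball $B_0\Subset M_1^{\rm int}\setminus M$.

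Add to $q_j$ a function in $C_c^\infty(B_0)$ that minimizes the dimension of the kernel of $\cL_j$ on $H^1_0(M_1)$. This kernel is then trivial. Indeed, for $b\in C_c^\infty(B_0)$ and small $z$ the kernels of $\cL_j+zb$ have constant dimension, so each $u\in\ker\cL_j$ is a limit of $u_z\in\ker(\cL_j+zb)$ as $z\to0$. Pairing the equation for $u_z$ with $u$ gives $\int bu_zu=0$. Hence $\int bu^2=0$ for all $b$, and $u=0$ by Lemma \ref{lem:small}.

Let $G_j:H^{-1}(M_1)\to H_0^1(M_1)$ be the inverse of $\cL_j$. It is symmetric for the bilinear pairing. Let $U$ be the component of $M_1^{\rm int}\setminus\supp f$ containing $B_0$. We claim that
\begin{equation}\label{eq:orth}
\int f\,G_1F_1\,G_2F_2\,dV_g=0,\qquad F_1,F_2\in L^2(U).
\end{equation}
For $F_j\in L^2(B_0)$ this is the hypothesis. Thus $G_2(fG_1F_1)$ vanishes in $B_0$, and hence in $U$ by Lemma \ref{lem:small}. This allows any $F_2\in L^2(U)$, and the same argument then applies to $F_1$.

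Since $f\neq0$, some small geodesic ball $\{\psi>0\}\subset U$ has a boundary point $x_0\in M_1^{\rm int}\cap\supp f$. The following lemma plays the role of the continuation from a cross in \cite{OAI,CFKU}. Its proof uses quantitative Runge approximation as in \cite{RS}.

\begin{lemma}\label{lem:transfer}
Every neighborhood $V$ of $x_0$ contains a neighborhood $V_1$ of $x_0$ with the following property. If $v\in H^1(V)$ and $\cL_2v=0$, there is $w\in H^1(V_1)$ with $\cL_1w=fv$ in $V_1$, $w=0$ in $V_1\cap U$, and $\norm{w}_{H^1(V_1)}\le C\norm{v}_{H^1(V)}$. The same holds with the indices exchanged.
\end{lemma}

\begin{proof}
Assume that $V$ is small and $\norm{v}_{H^1(V)}=1$. Take a ball $V_0\Subset V$ about $x_0$, and $\chi_0\in C_c^\infty(V)$ equal to $1$ near $\overline V_0$. For $b\in L^{p'}(V_0)$ we have $\int bv=\int G_2b\,[\cL_2,\chi_0]v$. Lemma \ref{lem:small} in $M_1^{\rm int}\setminus\overline V_0$ gives $A>0$ such that
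\[
\Big|\int bv\Big|\le C\norm{G_2b}_{L^2(B_0)}^\theta\norm{b}_{L^{p'}}^{1-\theta}\le e^{-k}\norm{b}_{L^{p'}}+Ce^{Ak}\norm{G_2b}_{L^2(B_0)},\qquad k=0,1,\dots
\]
By the Hahn--Banach theorem there are $F_k\in L^2(B_0)$ with $\norm{F_k}_{L^2}\le Ce^{Ak}$ and $\norm{v-G_2F_k}_{L^p(V_0)}\le e^{-k}$.

The functions $w_k=G_1(fG_2F_k)$ vanish in $U$ by \eqref{eq:orth}. Apply \eqref{eq:carl} to $w_{k+1}-w_k$, with $\chi\in C_c^\infty(V_0)$ equal to $1$ near $x_0$. We have $\phi\le0$ on $\supp f$ and $\phi\le-\delta_0<0$ on $\supp d\chi\setminus U$. Therefore
\[
\norm{e^{\tau\phi}\chi(w_{k+1}-w_k)}_{L^p}\le Ce^{-k}+Ce^{Ak-\delta_0\tau}.
\]
Take $\tau=\tau_0+(A+1)k/\delta_0$. Then $w_{k+1}-w_k=O(e^{-k/2})$ in $L^p$ on $\{\chi=1,\ \phi>-\delta_0/(2A+2)\}$. By \eqref{eq:cacc}, $w_k$ converges in $H^1$ on a smaller neighborhood $V_1$, and the limit has the required properties.
\end{proof}

\begin{lemma}\label{lem:carrier}
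Let $V$ be a neighborhood of $x_0$, and let $\chi\in C_c^\infty(V)$ equal $1$ near $x_0$. There is a compact set $K\subset V\setminus(U\cup\{x_0\})$ such that all solutions of $\cL_ju_j=0$ in $V$ satisfy
\[
\Big|\int\chi^2fu_1u_2\,dV_g\Big|\le C\norm{u_1}_K\norm{u_2}_K,\qquad\text{where }\norm{u}_K=\norm{u}_{L^p(K)}+\norm{\nabla u}_{L^2(K)} .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:transfer} to the interior of $\{\chi=1\}$, and take $\chi_1\in C_c^\infty(V_1)$ equal to $1$ in an open set $V_2\ni x_0$. Put $K=\supp\chi\setminus(U\cup V_2)$ and $v_j=G_j(1_{M_1\setminus U}[\cL_j,\chi]u_j)$. Then $\norm{v_j}_{H^1}\le C\norm{u_j}_K$ and $\chi u_j-v_j\in G_jL^2(U)$. So \eqref{eq:orth} gives
\[
\int\chi^2fu_1u_2=\int f(\chi u_1v_2+\chi u_2v_1-v_1v_2).
\]
The last term satisfies the required bound. Since $\cL_2v_2=0$ in the interior of $\{\chi=1\}$, Lemma \ref{lem:transfer} provides $w$ with $\cL_1w=fv_2$ in $V_1$. Hence
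\[
\int f\chi u_1v_2=\int f(\chi-\chi_1)u_1v_2+\int w\,[\cL_1,\chi_1]u_1 .
\]
Both integrands on the right vanish outside $K$, so this is bounded by $C\norm{u_1}_K\norm{v_2}_{H^1}$. The remaining term is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Near $x_0$ replace $g$ by $e^{2A\psi}g$. This multiplies the solutions and $f$ by smooth positive functions and leaves the potentials in $L^r$; compare \eqref{eq:conf} below. It adds $A|d\psi|^2g-2A\,d\psi^2$ to the Hessian of $\psi$. For large $A$ the set $\{\psi\le0\}$ is therefore strictly convex at $x_0$. In suitable normal coordinates centered at $x_0$ we then have $x_n\le-2c|x|^2$, that is, $\omega\le-c|x|^2$, on $\{\psi\le0\}$ near $0$.

Make the metric Euclidean outside a small ball by a cutoff. The result is $C^1$ close to the Euclidean metric, so $\Hess_g\omega\ge cg$. Apply Lemma \ref{lem:carrier} in a smaller ball $V\subset X_{1/2}$ where the cutoff has no effect. Put $f_0=\chi^2f$ and extend $q_j|_V$ by zero. Since $\omega<0$ on $K$, we have $K\subset X_{-3\delta}$ for small $\delta>0$.
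\end{proof}

\section{Special solutions and proofs of the main results}\label{sec:proof}

In the rest of the paper $g$, $\omega$, $\delta$ and $q_j$ are as in Proposition \ref{prop:loc}, and $\norm{q}_r$ is the norm in $L^r(X,g)$.

\subsection{A family of conformal metrics}

For $0<\eps\le1/(60r)$, $0<\rho_0\le1$ and $L\ge1$ define on $X$
\begin{equation}\label{eq:rho}
\rho=\rho_0\Big[(1-\omega)\,\frac{\log(1+e^{-L(\omega+\delta)})}{L}\Big]^{2/\eps},\qquad h=\rho^{-2}g,\qquad\kappa=\rho^{2-\eps}.
\end{equation}
We fix first $\eps$, then the constant $\tau$ in \eqref{eq:Phi}, and then $\rho_0$. Finally we let $L\to\infty$. Constants never depend on $L$. Note that $\rho$ is a decreasing function of $\omega$, and that $\rho\le C\rho_0\le1$ for small $\rho_0$.

\begin{lemma}\label{lem:metric}
If $\eps$ is small, then $(X,h)$ is complete with sectional curvature at most $-\rho^2$. With norms and derivatives taken in $h$, and constants independent of $\rho_0$,
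\begin{equation}\label{eq:geo}
|\nabla^jR_h|\le C_j\kappa,\qquad|\nabla^{j+1}\log\rho|\le C_j\rho^{1/2},\qquad|\nabla\omega|\le C\rho,\qquad\Delta_h\omega\ge c\rho^2
\end{equation}
for $j\ge0$. There is a function $V_0\ge0$ with $|\nabla^jV_0|\le C_j\kappa$ such that
\begin{equation}\label{eq:conf}
(\Delta_h+V_0-\rho^2q)(\rho^{\frac{n-2}2}u)=\rho^{\frac{n+2}2}(\Delta_g-q)u .
\end{equation}
Moreover, for $q\in L^r(X)$ and $v\in H^1(X,h)$,
\begin{equation}\label{eq:sob}
\norm{\rho^2q}_{L^r(X,h)}\le\norm{q}_r,\qquad\int\rho^2|q||v|^2\,dV_h\le C\norm{q}_r\int|\nabla v|^2\,dV_h .
\end{equation}
\end{lemma}

\begin{proof}
The function $S(t)=\log(1+e^t)$ satisfies $S'=1-e^{-S}$. Hence $\log S$ is increasing and concave, and $|(\log S)^{(j)}|\le C_jS^{-j}$ for $j\ge1$. It follows that $\sigma=-\log\rho$ is a convex function of $\omega$ with derivative at least $2/(\eps(1-\omega))$, and that $|\partial^\alpha\sigma|\le C_\alpha\rho^{-|\alpha|\eps/2}$ for $\alpha\ne0$. Thus each $h$-covariant derivative contributes a factor $\rho^{1-\eps/2}$, which gives all the upper bounds.

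The $h$-curvature of a two-plane $\pi$ is at most $\rho^2(K_g(\pi)-\operatorname{tr}_\pi\Hess_g\sigma)$, and $\Hess_g\sigma\ge c'\eps^{-1}g$. This gives the curvature bound. Completeness follows from $\rho\le C(1-\omega)$. Also $\Delta_h\omega=\rho^2(\Delta_g\omega+(n-2)\langle d\sigma,d\omega\rangle_g)\ge c\rho^2$.

Let $\varsigma=e^{(n-2)\sigma/2}$. Then \eqref{eq:conf} holds with $V_0=\rho^2\Delta_g\varsigma/\varsigma\ge0$. For $v\in C_c^\infty(X)$ it gives $\int|d(\varsigma v)|_g^2\,dV_g\le\int|\nabla v|^2\,dV_h$. The second part of \eqref{eq:sob} now follows from the Sobolev inequality for $\varsigma v$. The first part holds because $2r\ge n$.
\end{proof}

On $X\times X$ let $d=d_h(x,y)$ and $\jd=(1+d^2)^{1/2}$. We write $\rho_1=\rho(x)$ and $\rho_2=\rho(y)$. In general an index $1$ or $2$ on a potential or a derivative refers to $x$ or $y$, respectively. Since $|\nabla\rho^{-1/2}|\le C$, we have
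\begin{equation}\label{eq:temp}
\rho(y)\le C\jd^2\rho(x),\qquad|x-y|\le C\jd^3\rho(x).
\end{equation}
For a large constant $\tau$ define
\begin{equation}\label{eq:Phi}
\Phi=\tau e^{d^2},\qquad\norm{W}_\Phi^2=\iint e^{-2\Phi}(\rho_1\rho_2)^{n-2}|W|^2\,dV_h(x)\,dV_h(y).
\end{equation}
The following result is proved in Section \ref{sec:Lp}.

\begin{theorem}\label{thm:solve}
Let $\tau$ be large enough, and let $\rho_0$ be small enough depending on $q_1,q_2$. For all $W_0\in C^\infty(\overline X\times\overline X)$ and $q_j^\sharp\in C_c^\infty(X)$ there is a joint solution $W$ in $X\times X$ with
\[
\norm{W-W_0}_\Phi\le C\sum_{j=1}^2\Big(\norm{\rho_j(\Delta_{g,j}-q_j^\sharp)W_0}_\Phi+\norm{q_j-q_j^\sharp}_r^{1/2}\,\norm{\rho_j|q_j-q_j^\sharp|^{1/2}W_0}_\Phi\Big).
\]
The constant is independent of $L$, $W_0$ and $q_j^\sharp$.
\end{theorem}

\subsection{Joint solutions with prescribed diagonal}

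\begin{proposition}\label{prop:special}
Let $\varphi\in C_c^\infty(X)$ be supported in $\{|x|<\delta/n\}$. There are joint solutions $W$ in $X\times X$ for which $\norm{W^\Delta-\varphi}_{L^{r'}(X_0)}+\norm{W}_{L^2(X_{-2\delta}\times X_{-2\delta})}$ is arbitrarily small.
\end{proposition}

\begin{proof}
Given $\alpha>0$, choose $q_j^\sharp\in C_c^\infty(X)$ with $\norm{q_j-q_j^\sharp}_r\le\alpha$. Below, $C$ is independent of $\alpha$, and $o(1)$ refers to $L\to\infty$ with $q_j^\sharp$ fixed.

Integrating in $x_n$, we find a smooth vector field $J$ supported in $\{x_n>-\delta/n\}$ with $\dv_gJ=(q_1^\sharp-q_2^\sharp)\varphi$. Put
\[
W_0(x,y)=\varphi(x)+a(x)\cdot(x-y)+b(x)|x-y|^2 .
\]
Choose $a$ so that $(\nabla_{g,1}-\nabla_{g,2})W_0=J$ on the diagonal. Then $(\Delta_{g,1}-\Delta_{g,2})W_0=\dv_gJ$ there. Next choose $b$ so that $\Delta_{g,2}W_0=q_2^\sharp\varphi$ on the diagonal. We obtain
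\[
(\Delta_{g,j}-q_j^\sharp)W_0=O(|x-y|),\qquad W_0=\varphi(x)+O(|x-y|).
\]
Moreover $W_0$ vanishes unless $\omega(x)>-\delta/n$.

Let $\bar\rho$ and $\rho_*$ be the values of $\rho$ at $\omega=-\delta/n$ and at $\omega=0$. By \eqref{eq:rho}, $\rho_*\to0$ and $\bar\rho=\rho_*^{1-1/n+o(1)}$. On the support of $W_0$ we have $\rho_1\le\bar\rho$. Volumes in $(X,h)$ grow at most exponentially, so the integral of $\jd^ke^{-2\Phi}$ in either variable is bounded for each $k$. Thus \eqref{eq:temp} and $dV_h=\rho^{-n}dV_g$ give
\[
\norm{\rho_j(\Delta_{g,j}-q_j^\sharp)W_0}_\Phi^2=O(\bar\rho^{\,n}),\qquad\norm{\rho_j|q_j-q_j^\sharp|^{1/2}W_0}_\Phi^2\le(C+o(1))\,\alpha\,\bar\rho^{\,n-2}.
\]
Theorem \ref{thm:solve} yields a joint solution with
\begin{equation}\label{eq:rem}
\norm{W-W_0}_\Phi\le(C\alpha+o(1))\,\bar\rho^{\,n/2-1}.
\end{equation}
On the ball $X_{-2\delta}$ the function $\rho$ is bounded below uniformly in $L$. Hence $\Phi$ is bounded on $X_{-2\delta}\times X_{-2\delta}$. Since $W_0=0$ on this set, the $L^2$ norm of $W$ there is at most $C\alpha+o(1)$.

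It remains to estimate $W^\Delta$. The Euclidean gradient of $\rho$ is small. So we can cover $X_0$ by Euclidean balls $B_\nu$ with centers $x_\nu\in X_0$ and radii $l_\nu=\rho(x_\nu)\ge\rho_*$, such that the balls $2B_\nu\subset X_{1/2}$ have bounded overlap. Then $\sum l_\nu^n\le C$, and there are at most $C\rho_*^{-n}$ balls. Let $R_\nu$ be the norm in \eqref{eq:rem} taken over $2B_\nu\times2B_\nu$, where $\Phi$ is bounded. Let $b_\nu=\sum_j\norm{q_j}_{L^r(2B_\nu)}$, which is small when $\rho_0$ is small.

Rescale $B_\nu$ to the unit ball. The rescaled potentials have norm at most $Cb_\nu$ in $L^r$. So the Dirichlet problem in the doubled ball gives solutions $e_j$ with $\norm{e_j-1}_{H^1}\le Cb_\nu$. Applying \eqref{eq:trace} to $W-\varphi(x_\nu)\,e_1\otimes e_2$ and scaling back, we get
\[
\norm{W^\Delta-\varphi}_{L^{r'}(B_\nu)}\le Cl_\nu^{n/r'}\big(l_\nu^{2-n}R_\nu+\eta_\nu\big).
\]
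Here $\eta_\nu=O(l_\nu+b_\nu)$ if $2B_\nu$ meets $\{\omega>-\delta/n\}$, and $\eta_\nu=0$ otherwise. In particular $\sup\eta_\nu=o(1)$. Since $n/r'+2-n\ge0$, it follows that
\[
\norm{W^\Delta-\varphi}_{L^{r'}(X_0)}\le C\norm{(R_\nu)}_{\ell^{r'}}+o(1).
\]
If $n\le4$, then $r'\ge2$ and $\norm{(R_\nu)}_{\ell^{r'}}\le C\norm{W-W_0}_\Phi$. If $n\ge5$, H\"older's inequality gives the same bound with an extra factor $\rho_*^{2-n/2}$, and $\rho_*^{2-n/2}\bar\rho^{\,n/2-1}\to0$. In both cases \eqref{eq:rem} gives the bound $C\alpha+o(1)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

Suppose that Theorem \ref{thm:2} fails, and take $f_0$ from Proposition \ref{prop:loc}. A joint solution $W$ in $X\times X$ is a limit in $L^2(X_{1/2}\times X_{1/2})$ of finite sums of products of solutions. So \eqref{eq:loc}, \eqref{eq:trace} and Lemma \ref{lem:tensor} give
\[
\Big|\int f_0W^\Delta\,dV_g\Big|\le C\norm{W}_{L^2(X_{-2\delta}\times X_{-2\delta})} .
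\]
By Proposition \ref{prop:special}, $\int f_0\varphi\,dV_g=0$ for all test functions $\varphi$ supported near $0$. This contradicts $0\in\supp f_0$ and proves Theorem \ref{thm:2}.

For Theorem \ref{thm:1}, let $u_j$ solve \eqref{eq:bvp} with $q=q_j$, and let $\mathcal B_j$ be the bilinear form of $\cL_j$. By hypothesis there is a solution $\tilde u$ for $q_2$ with the same Cauchy data as $u_1$. Then $\mathcal B_1(u_1,u_2)=\mathcal B_2(\tilde u,u_2)=\mathcal B_2(u_1,u_2)$, the last step because $\tilde u-u_1\in H^1_0(M)$. Hence $\int_M(q_1-q_2)u_1u_2\,dV_g=0$, and Theorem \ref{thm:2} applies. \qed

\section{An $L^2$ estimate on the product manifold}\label{sec:L2}

From now on all derivatives, integrals and norms refer to the metric $h\oplus h$ on $X\times X$, and $\norm{\,\cdot\,}$ is the $L^2$ norm. The functions $\rho$ and $\kappa$ are evaluated at $x$. Constants are independent of $L$ and $\rho_0$. Put
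\[
P_j=P_j^+=e^{-\Phi}\Delta_je^{\Phi},\qquad P_j^*=P_j^-=e^{\Phi}\Delta_je^{-\Phi}.
\]
We use the following elliptic system and its formal adjoint:
\[
\cD(u_1,u_2)=(P_1^*u_1+P_2^*u_2,\ P_1u_2-P_2u_1),\qquad\cD^*(v,v')=(P_1v-P_2^*v',\ P_2v+P_1^*v').
\]
Since $P_1$ and $P_2$ commute, compactly supported functions satisfy
\begin{equation}\label{eq:even}
\norm{\cD^*(v,v')}^2=\sum_j\big(\norm{P_jv}^2+\norm{P_j^*v'}^2\big).
\end{equation}

The manifold $(X,h)$ is a Cartan--Hadamard manifold. Let $\Pi:T_yX\to T_xX$ be parallel transport along the geodesic from $y$ to $x$. The gradients along and across the diagonal are
\[
\sH=\nabla_1+\Pi\nabla_2,\qquad\sV=\tfrac12(\nabla_1-\Pi\nabla_2).
\]

\begin{proposition}\label{prop:L2}
If $\tau$ is large and then $\rho_0$ is small, every $u\in C_c^\infty(X\times X;\mathbb C^2)$ satisfies
\begin{equation}\label{eq:L2}
\sum_{j,k}\norm{P_ju_k}+\norm{\Phi^{1/2}\sH u}+\norm{\rho\,\Phi^{3/2}u}\le C\norm{\cD u}.
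\end{equation}
\end{proposition}

We need two lemmas. Let $s=d^2$ and $w=\frac12\nabla_1s=-\frac12\Pi\nabla_2s$. For a tensor $T$ we write $T=\mathcal O(A)$ if $|\nabla^jT|\le C_j\jd^{C_j}A$ for all $j\ge0$.

\begin{lemma}\label{lem:jacobi}
We have $\nabla\Pi=\mathcal O(\kappa)$. For a tangent vector $Z=(Z_1,Z_2)$ we have $\nabla_Zw=Z_1-\Pi Z_2+\mathcal O(\kappa)Z$ and
\begin{equation}\label{eq:hess}
\Hess s\,(Z,Z)\ge2|Z_1-\Pi Z_2|^2,\qquad\Hess s\,(Z,Z)\ge C^{-1}\rho^2\jd^{-4}|w\wedge Z_1|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to X$ be the geodesic from $x$ to $y$, so that $w=-\dot\gamma(0)$. By \eqref{eq:geo} and \eqref{eq:temp}, the curvature and its derivatives are $O(\jd^4\kappa)$ along $\gamma$. Suppose that $J''+R_h(J,\dot\gamma)\dot\gamma=F$ and $J(0)=J(1)=0$. Pairing with $J$ and using the sign of the curvature gives $\sup|J|\le\sup|F|$. The equation then gives $\sup|J'|\le C\jd^2\sup|F|$.

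The differential of $\gamma$ in the direction $Z$ is the Jacobi field with end values $Z_1,Z_2$. By the above estimate it differs from their linear interpolation in a parallel frame by $O(\jd^C\kappa)|Z|$ in $C^1$. The higher covariant derivatives of $\gamma$ in $(x,y)$ vanish at both ends. They solve Jacobi equations in which each source term is a product of the curvature, or one of its derivatives, with derivatives of $\gamma$ of lower order. By induction they are $O(\jd^C\kappa)$ in $C^1$. Finally, $\nabla\Pi$ is up to sign the integral along $\gamma$ of $R_h(\dot\gamma,d\gamma)$ composed with parallel transports, and this formula can be differentiated repeatedly. This proves the first two claims.

If $J$ is the Jacobi field with end values $Z_1,Z_2$, the second variation formula gives
\[
\tfrac12\Hess s\,(Z,Z)\ge\int_0^1\big(|J'|^2+C^{-1}\rho^2\jd^{-4}|J\wedge\dot\gamma|^2\big).
\]
Now use $|Z_1-\Pi Z_2|^2\le\int|J'|^2$ and $|w\wedge Z_1|^2\le2\int|J\wedge\dot\gamma|^2+2s\int|J'|^2$.
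\end{proof}

Put $\Delta_\pm=\Delta_1\pm\Delta_2$, and let $\dv_\sV=-\sV^*$. Since $\sH s=0$, we have
\[
\sH\Phi=0,\qquad\xi:=\nabla_1\Phi=\sV\Phi=2\Phi w,\qquad E:=|\nabla_1\Phi|^2=|\nabla_2\Phi|^2=4s\Phi^2 .
\]
By Lemma \ref{lem:jacobi}, $2n\le\Delta_js=2n+\mathcal O(\kappa)$. Also $\Delta_jF(s)=4sF''+F'\Delta_js$ for any function $F$. Hence, with constants independent of $\tau$,
\begin{equation}\label{eq:B}
\Delta_-\Phi=\mathcal O(\kappa\Phi),\qquad\Delta_-=2\dv_\sV\sH+\mathcal O(\kappa)\cdot\nabla,\qquad B^\pm:=P_1^\pm-P_2^\pm=\Delta_-\pm(2\xi\cdot\sH+\Delta_-\Phi).
\end{equation}
The natural frequency of $P_j^\pm$ is $\mu=\jd\Phi$. On balls $B$ of radius $1/\mu$ in the $j$th variable, interior elliptic estimates give
\begin{equation}\label{eq:ell}
\norm{\nabla_j^2v}_{L^2(B)}+\mu\norm{\nabla_jv}_{L^2(B)}\le C\big(\norm{P_j^\pm v}_{L^2(2B)}+\mu^2\norm{v}_{L^2(2B)}\big).
\end{equation}
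These estimates can be summed with any weight that is a product of powers of $\rho$, $\jd$ and $\Phi$.

\begin{lemma}\label{lem:bochner}
For real $u\in C_c^\infty$ put $Z_j=\nabla_ju_j-u_j\nabla_j\Phi$. Let $Y$ be the divergence free vector field $(\nabla_1\Delta_2\Phi,-\nabla_2\Delta_1\Phi)$. Then
\begin{equation}\label{eq:bochner}
\norm{\cD u}^2=\sum_{j,k}\norm{P_ju_k}^2+8\int\Hess\Phi\,(Z,Z)+8\int u_2Yu_1-\sum_{j,k}\int(4\Delta_jE+2\Delta_j\Delta_k\Phi)u_ju_k .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares gives $\norm{\cD u}^2=\sum\norm{P_ju_k}^2+\sum\langle[P_j,P_k^*]u_k,u_j\rangle$. Write $P_j=S_j+N_j$ with $S_j=\Delta_j+E$ and $N_j=[\Delta_j,\Phi]$. Since $P_k^*=2S_k-P_k$,
\[
\tfrac12[P_j,P_k^*]=[P_j,S_k]=[\Delta_j-\Delta_k,E]+2\nabla_j\Phi\cdot\nabla_jE+[N_j,\Delta_k].
\]
Let $\Phi_{jk}$ be the blocks of $\Hess\Phi$. The operator $[N_j,\Delta_k]$ is real, symmetric and of order two. It is therefore determined by its principal symbol and its action on constants, which gives
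\[
\langle[N_j,\Delta_k]u_k,u_j\rangle=\int\big(2\Phi_{jk}(\nabla_ju_j,\nabla_ku_k)+2\Phi_{jk}(\nabla_ju_k,\nabla_ku_j)-u_ju_k\Delta_j\Delta_k\Phi\big).
\]
Integration by parts shows that $\int\Phi_{12}(\nabla_1u_2,\nabla_2u_1)=\int\Phi_{12}(\nabla_1u_1,\nabla_2u_2)+\int u_2Yu_1$. Next, $\Phi_{jk}(\,\cdot\,,\nabla_k\Phi)=\frac12d_jE$, so
\[
\Hess\Phi\,(Z,Z)=\sum_{j,k}\Big(\Phi_{jk}(\nabla_ju_j,\nabla_ku_k)-u_k\nabla_jE\cdot\nabla_ju_j+\tfrac12u_ju_k\nabla_j\Phi\cdot\nabla_jE\Big).
\]
One more integration by parts gives
\[
\sum_{j,k}\Big(\langle[\Delta_j-\Delta_k,E]u_k,u_j\rangle+4\int u_k\nabla_jE\cdot\nabla_ju_j\Big)=-2\sum_{j,k}\int u_ju_k\Delta_jE .
\]
Together these identities yield \eqref{eq:bochner}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
We may take $u$ real. Write $u_1=a+b$, $u_2=a-b$ and $\zeta=\sV a-a\xi$. Then $Z_1-\Pi Z_2=2\zeta+\sH b$. With a sufficiently large fixed exponent $C_0$, put
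\[
\mathcal M=\int\Phi(|\zeta|^2+|\sH b|^2),\qquad\mathcal R=\int\kappa^2\jd^{C_0}(|\nabla u|^2+\Phi^2|u|^2).
\]

\emph{Step 1: the estimate for $\mathcal M$.} We have
\[
\int\Phi|\sV a\mp a\xi|^2=\int\Phi(|\sV a|^2+Ea^2)\pm\int a^2\dv_\sV(\Phi\xi),
\]
and $\dv_\sV(\Phi\xi)=E+\frac12\Phi\Delta_+\Phi\ge2n\Phi^2$. Hence
\begin{equation}\label{eq:a}
\int\Phi|\zeta|^2\ge4n\int\Phi^2a^2,\qquad\int\Phi|\zeta|^2\ge4\int s\Phi^3a^2 .
\end{equation}
Call a term negligible if it is bounded by $C\tau^{-1/2}\mathcal M+C_\tau\mathcal R$ with $C$ independent of $\tau$, and write $\equiv$ for equality up to such terms. Any power of $\jd$ is $O(\tau^{-1/2}\Phi^{1/2})$. So the integral of such a power times any of
\[
\Phi a^2,\qquad s\Phi^2a^2,\qquad\Phi|a||\sH b|,\qquad\kappa\big(\Phi|a|+|\sH b|+\kappa\Phi|b|\big)\big(|\nabla u|+\Phi|u|\big)
\]
is negligible.

The last two terms of \eqref{eq:bochner} equal
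\[
16\int aYb-\int\big(8a^2\Delta_+E+8ab\,\Delta_-E+2a^2\Delta_+^2\Phi+4ab\,\Delta_+\Delta_-\Phi+2b^2\Delta_-^2\Phi\big).
\]
Each $\Delta_j\Phi$ equals $(4s+2n)\Phi+\mathcal O(\kappa\Phi)$, so $Yb=\mathcal O(\Phi)\cdot\sH b+\mathcal O(\kappa\Phi)\cdot\nabla b$. Also $\Delta_-E=\mathcal O(\kappa\Phi^2)$ and $\Delta_+E=16n\Phi^2+s\,\mathcal O(\Phi^2)+\mathcal O(\kappa\Phi^2)$. By \eqref{eq:B},
\[
\int b^2\Delta_-^2\Phi=\int\Delta_-\Phi\,\Delta_-(b^2)\equiv-4\int b\,\sV\Delta_-\Phi\cdot\sH b\equiv0 .
\]
Therefore
\begin{equation}\label{eq:main}
\norm{\cD u}^2\equiv\sum_{j,k}\norm{P_ju_k}^2+8\int\Hess\Phi\,(Z,Z)-128n\int\Phi^2a^2 .
\end{equation}

Since $\Hess\Phi\ge\Phi\Hess s$, \eqref{eq:hess} gives
\[
8\Hess\Phi\,(Z,Z)\ge16\Phi|2\zeta+\sH b|^2=16\Phi|\zeta+\sH b|^2+48\Phi|\zeta|^2+32\Phi\,\zeta\cdot\sH b .
\]
Integrating by parts and using \eqref{eq:B},
\[
32\int\Phi\,\zeta\cdot\sH b\equiv-16\int\Phi a\,B^+b\ge-\tfrac23\norm{B^+b}^2-96\int\Phi^2a^2 .
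\]
We have $\norm{B^+b}^2\le\sum\norm{P_ju_k}^2$. By \eqref{eq:a} and $n\ge2$, we also have $(128n+96)\int\Phi^2a^2\le44\int\Phi|\zeta|^2$. So the right side of \eqref{eq:main} is at least $\frac13\sum\norm{P_ju_k}^2+\mathcal M$, up to negligible terms.

Now fix $\tau$ large and put $\mathcal N=\norm{\cD u}^2+\mathcal R$. We obtain $\sum\norm{P_ju_k}^2+\mathcal M\le C\mathcal N$. Then \eqref{eq:main} bounds $\int\Phi\Hess s\,(Z,Z)$, and \eqref{eq:a} and \eqref{eq:ell} bound $\int\Phi(\mu^2a^2+|\nabla a|^2)$. Altogether
\begin{equation}\label{eq:step1}
\sum_{j,k}\norm{P_ju_k}^2+\int\big(\Phi|\sH u|^2+\Phi^3a^2+\Phi\Hess s\,(Z,Z)\big)\le C\mathcal N .
\end{equation}

\emph{Step 2: a Hardy inequality.} Let $\Xi=\nabla\omega(x)$. By \eqref{eq:geo}, $|\Xi|\le C\rho$ and $-\sH^*\Xi\ge c\rho^2-C\jd^C\rho\kappa$. Pairing the second inequality with $|u|^2$ and using Cauchy--Schwarz gives
\begin{equation}\label{eq:hardy}
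\int\rho^2|u|^2\le C\big(\norm{\sH u}^2+\mathcal R\big)\le C\mathcal N .
\end{equation}

\emph{Step 3: the gain from the curvature.} Put $\vartheta=\rho^2\jd^{-4}$ and $G=\nabla_1u_1+u_1\xi$, so that $w\wedge G=w\wedge Z_1$. Rellich's identity in $x$, for the function $e^\Phi u_1$ and the vector field $e^{-2\Phi}\vartheta w$, reads
\[
\int\vartheta\,(P_1u_1)\,w\cdot G=\int2\vartheta\Phi\big(s|G|^2-2|w\wedge G|^2\big)+O\Big(\int\vartheta\jd^C|G|^2\Big).
\]
The term containing $w\wedge G$ is bounded by $C\mathcal N$, by \eqref{eq:hess} and \eqref{eq:step1}. We estimate the left side and the error term by Cauchy--Schwarz and \eqref{eq:ell}. Moreover $\int\vartheta\Phi s|G|^2\ge\int\big(\vartheta\Phi sE-\dv_1(\vartheta\Phi s\xi)\big)u_1^2$. It follows that
\[
\int\rho^2s^2\jd^{-4}\Phi^3u_1^2\le C\mathcal N+C\int\rho^2\jd^C\Phi^2u_1^2 .
\]
The last integral is absorbed where $d$ is large, and it is controlled by \eqref{eq:hardy} where $d$ is bounded. Using \eqref{eq:hardy} once more, and $u_2=2a-u_1$, we get $\norm{\rho\Phi^{3/2}u}^2\le C\mathcal N$.

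Finally, \eqref{eq:ell} now shows that $\mathcal R\le C\sup(\kappa/\rho)^2\,\mathcal N$. This is absorbed when $\rho_0$ is small.
\end{proof}

\section{Solvability with critical potentials}\label{sec:Lp}

Let $\cH=L^2(X\times X,\Phi^2dV;\mathbb C^2)$. The closure of the form $\norm{\cD u}^2$ on $C_c^\infty$ defines a self-adjoint operator $\sS\ge0$ in $\cH$ with $\norm{\sS u}_\cH=\norm{\cD u}$. The estimate \eqref{eq:L2} holds on its domain, so $\sS$ is injective. Hence $\cU\sS u=\cD u$ defines an isometry $\cU:\cH\to L^2$. For $k$ in the domain of $\sS$ we have, in the sense of distributions,
\begin{equation}\label{eq:DU}
\cD^*\cU k=\Phi^2\sS k .
\end{equation}
The main step in the proof of Theorem \ref{thm:solve} is the following embedding.

\begin{proposition}\label{prop:emb}
Let $q\in L^r(X)$, and let $Q=\rho^2|q|$ be evaluated at $x$ or at $y$. Then
\begin{align}
\norm{\Phi^{1/2}Q^{1/2}k}&\le C\norm{q}_r^{1/2}\norm{\sS(1+\sS)^{-1/2}k}_\cH,\label{eq:E1}\\
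\norm{\Phi^{-1/2}Q^{1/2}\cU k}&\le C\norm{q}_r^{1/2}\norm{(1+\sS)^{1/2}k}_\cH .\label{eq:E2}
\end{align}
\end{proposition}

\subsection{Two lemmas}

The first lemma is a Euclidean estimate of the type found in \cite{KRS,Hab}. Put $\theta=1/(2r)$.

\begin{lemma}\label{lem:ST}
Let $\xi_0,\eta\in\R^n$ with $\xi_0\ne0$, let $c_0\in\mathbb C$, and let $T\ge1$. For $v\in H^2(\R^n)$,
\[
\norm{v}_{L^p}^2\le C_{n,r}\Big(\frac T{|\xi_0|^2}\Big)^{\theta}\,\frac1T\Big(\norm{(\Delta+2(\xi_0+i\eta)\cdot\nabla+c_0)v}_{L^2}^2+T^2\norm{v}_{L^2}^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi_0$ be parallel to $e_1$, and let $(\zeta_1,\zeta')$ be the Fourier variable. Suppose first that $\hat v$ is supported where the symbol has modulus at most $A\ge1$. Then $\zeta_1$ lies in an interval of length $A/|\xi_0|$. For each $\zeta_1$ we have $\big||\zeta'+\eta'|^2-\beta\big|\le A$ with some $\beta\in\R$.

A function $F$ on $\R^{n-1}$ with spectrum in such a set satisfies $\norm{F}_{L^p}^2\le CA^{(n-1)\theta}\norm{F}_{L^2}^2$. If $n=2$ or $\beta\le2A$, this is Bernstein's inequality. Otherwise the set is a shell of radius about $\beta^{1/2}$ and thickness about $A\beta^{-1/2}$. The exponent $p=2n/(n-2)$ is then the Stein--Tomas exponent for the sphere in $\R^{n-1}$ \cite{Ste}, and that theorem gives the constant $CA\beta^{-1/n}\le CA^{(n-1)/n}$.

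The Hausdorff--Young and H\"older inequalities in $\zeta_1$, followed by Minkowski's inequality, now give
\[
\norm{v}_{L^p}^2\le C(A/|\xi_0|)^{2\theta}A^{(n-1)\theta}\norm{v}_{L^2}^2\le CA\,(A/|\xi_0|^2)^\theta\norm{v}_{L^2}^2 .
\]
For general $v$, decompose dyadically in the modulus of the symbol with $A=2^jT$, $j\ge0$. The sum converges since $\theta<1$.
\end{proof}

The second lemma describes the spectral subspaces of $\sS$. Let $m\ge t\ge1$, and put $\Omega_c=\{m/c\le\Phi\le cm\}$. We say that a tensor field $V$ \emph{has size} $A=m^at^b$ if
\[
\norm{\nabla^jV}_{L^2(\Omega_c)}\le C_{j,c,\eta}\,m^{j+\eta}A\qquad\text{for all }j\ge0,\ c>1,\ \eta>0 .
\]
We call $V$ \emph{tame} if it has size $m^a$ for some $a$. On $\Omega_c$ all powers of $\jd$ are $O(m^\eta)$, so $P_j^\pm$ multiplies sizes by $m^2$. Since $X$ has bounded geometry, two rules hold.
\begin{enumerate}
\item[(i)] If $\norm{V}_{L^2(\Omega_c)}$ is polynomially bounded and $\cD V$ or $\cD^*V$ is tame, then $V$ is tame. This is interior elliptic regularity on balls of radius $m^{-1-\eta}$. It also holds with the weight $\rho$.
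\item[(ii)] For tame $V$ it suffices to verify the size for $j=0$. This follows by interpolation with high derivatives.
\end{enumerate}

\begin{lemma}\label{lem:cluster}
Let $\norm{k}_\cH=1$, with spectral support in a compact subset of $(0,t]$. Let $V$ be a component of $\Phi k$ or of $\cU k$. Take the sign $-$ below for the second component of $\cU k$, and $+$ in the other cases.
\begin{enumerate}
\item[(a)] For each $c>0$ we have $\norm{P_j^\pm(\Phi^{-1}V)}_{L^2(\Phi\le ct^2)}\le C_ct$.
\item[(b)] The fields $V$, $P_j^\pm V$, $\sH V$ and $\rho V$ have sizes $1$, $tm$, $tm^{1/2}$ and $tm^{-1/2}$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $k_i=m^{-2i}\sS^{2i}k$ satisfy $\norm{\Phi k_i}\le1$ and $m^{-4}\cD^*\cD k_i=(\Phi/m)^2k_{i+1}$. Iterating elliptic estimates shows that $k$ has size $m^{-1}$. By \eqref{eq:L2} and (ii), the fields $P_jk$, $\sH k$ and $\rho k$ have sizes $t$, $tm^{-1/2}$ and $tm^{-3/2}$. This gives (b) for $\Phi k$, and (a) is contained in \eqref{eq:L2}. The same bounds hold for $t^{-1}\sS k$.

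Now let $R=\cU k=\cD u$, where $u=\sS^{-1}k$. We have $\norm{R}=1$ and $\norm{\Phi^{-1}\cD^*R}\le t$ by \eqref{eq:DU}. Elliptic estimates on balls of radius $(t^{1/2}\mu)^{-1}$ give $\norm{\mu^{-1}\nabla R}\le Ct^{1/2}$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,c]$. Powers of $\jd$ are $O(t^{1/2})$ on the support of $\chi(\Phi/t^2)$. Hence $\norm{\cD^*(\chi(\Phi/t^2)\Phi^{-1}R)}\le Ct$, and (a) follows from \eqref{eq:even}.

By (i) and (ii), $R$ has size $1$. Apply \eqref{eq:even} to $\chi R$, where from now on $\chi=\chi(\Phi/m)$ is a cutoff supported in some $\Omega_c$. This shows that $P_j^\pm V$ has size $tm$.

It remains to treat $\rho R$ and $\sH R$. Let $\cD$ and $\cD^*$ act on vector fields through the connection Laplacians. The operator $\sH$ commutes with $e^{\pm\Phi}$. By Lemma \ref{lem:jacobi}, $[\Delta_j,\sH]$ is a second order operator with coefficients in $\mathcal O(\kappa)$. So if $\rho F$ has size $A$, then $[\cD,\sH]F$ and $[\cD^*,\sH]F$ have size $m^2A$. By \eqref{eq:L2}, (i) and (ii), the field $\rho u$ has size $m^{-3/2}$, and then $\sH u$ has size $m^{-1/2}$. For $\sT=\chi\rho$ or $\sT=\chi\sH$ we have
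\[
\norm{\sT R}^2=\langle\sT u,\sT\Phi^2\sS k\rangle+\langle\sT u,[\cD^*,\sT]R\rangle+\langle[\sT,\cD]u,\sT R\rangle .
\]

Take $\sT=\chi\rho$, and suppose that $\rho R$ has size $A\ge A_0:=tm^{-1/2}$. Commuting $\cD$ with $\chi\rho$ costs one power of $m$. So the right side is $O\big(m^\eta(t^2m^{-1}+m^{-1/2}A)\big)$, and $\rho R$ has size $(A_0A)^{1/2}$. By iteration it has size $A_0$.

Next take $\sT=\chi\sH$, and suppose that $\sH R$ has size $A\ge A_0:=tm^{1/2}$. Using the size of $\rho R$ just obtained, the right side is $O\big(m^\eta(t^2m+m^{1/2}A)\big)$. The same iteration shows that $\sH R$ has size $A_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:emb}}

Exchanging $x$ with $y$ and $u_1$ with $u_2$ only changes the sign of one component of $\cD u$. So we may assume that $Q=Q(x)$, and also that $\norm{q}_r=1$.

Let $u\in C_c^\infty$, $v=\Phi^{1/2}u$ and $F(x)^2=\int|v|^2\,dV_h(y)$. Write $\nabla_1=\sH-\Pi\nabla_2$ and integrate by parts in $y$. This gives $\norm{\nabla F}_{L^2(X)}\le C\norm{\sH v}+C\norm{\kappa\jd^Cv}$. Therefore \eqref{eq:sob} and \eqref{eq:L2} yield
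\[
\norm{\Phi^{1/2}Q^{1/2}u}\le C\norm{\sS u}_\cH .
\]
This proves \eqref{eq:E1} on the spectral subspace $\sS\le1$. It now suffices to show that
\begin{equation}\label{eq:goal}
\norm{\Phi^{-1/2}Q^{1/2}V}\le C\norm{(1+\sS)^{1/2}k}_\cH
\end{equation}
for every component $V$ of $\Phi k$ or $\cU k$. By density we may assume that the spectral support of $k$ is compact in $(0,\infty)$.

Write $k=\sum k_t$ over $t=1,2,4,\dots$, using the spectral intervals $(0,1]$ and $(t/2,t]$. Let $V=\sum V_t$ be the corresponding decomposition. Put
\[
A_t=\norm{k_t}_\cH,\qquad v_t=\Phi^{-1}V_t,\qquad N_t=\frac{\mu^2}{t\Phi}=\frac{\jd^2\Phi}t .
\]
Fix $N_0$ so large that $N_t\ge N_0$ forces $d\ge1$, and hence $|\xi|\sim\mu$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. We split each $V_t$ into $\chi(N_t/N_0)V_t$ and a remainder. The remainder is supported in the union of
\[
\mathrm{II}_t=\{N_t\ge N_0,\ \Phi^{1/2+\eps}\le t\}\qquad\text{and}\qquad\mathrm{III}_t=\{N_t\ge N_0,\ \Phi^{1/2+\eps}>t\}.
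\]
In Steps 2 and 3 we localize to balls on which the coefficients can be frozen, as in \cite{KT}.

\emph{Step 1: the elliptic part.} Let $g_t=\Phi^{1/2}\chi(N_t/N_0)v_t$. On its support $\mu^2\le Ct\Phi$. So Lemma \ref{lem:cluster}(a) and \eqref{eq:ell} give $\norm{\Phi^{1/2}g_t}\le CA_t$ and $\norm{\Phi^{-1/2}\Delta_1g_t}\le CtA_t$. Integrating by parts,
\[
|\langle\nabla_1g_t,\nabla_1g_{t'}\rangle|\le C\min(t,t')A_tA_{t'} .
\]
By \eqref{eq:sob} and Schur's test, $\norm{Q^{1/2}\sum g_t}^2\le C\sum tA_t^2$.

\emph{Step 2: the regions $\mathrm{II}_t$.} Fix $y$ and a point $(x_0,y)\in\mathrm{II}_t$. With all quantities evaluated at this point, put $T=t\Phi$, $\ell=\mu/T$ and $B=B(x_0,\ell)$. Then $\ell\mu=N_t\ge1$ and $\ell\le\jd\Phi^{-1/2-\eps}$. Consequently $\ell^2\jd^C\Phi\le C$, and $\Phi$, $\mu$ and $\ell$ vary by bounded factors on $4B$.

In normal coordinates at $x_0$ we have, on $2B$,
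\[
h=I+O(\ell^2),\qquad\partial h=O(\ell),\qquad\xi=\xi_0+O(1/\ell),\qquad\Delta_1\Phi=O(\ell^{-2}),
\]
where $\xi_0=\xi(x_0,y)$. Let $P_0=\Delta\pm2\xi_0\cdot\partial+|\xi_0|^2$, and let $\chi_B\in C_c^\infty(2B)$ be a standard cutoff equal to $1$ on $B$. Then
\[
|P_0(\chi_Bv_t)|\le|P_1^\pm v_t|+CN_t^{-1}\big(|\nabla_1^2v_t|+\mu|\nabla_1v_t|+\mu^2|v_t|\big).
\]
By \eqref{eq:ell}, Lemma \ref{lem:ST}, H\"older's inequality and \eqref{eq:sob},
\[
\int_BQ|v_t|^2\le CN_t^{-\theta}\,T^{-1}\int_{4B}\big(|P_1^\pm v_t|^2+T^2|v_t|^2\big).
\]
Sum over a covering for which the balls $4B$ have bounded overlap, and integrate in $y$. Lemma \ref{lem:cluster}(a) gives $\int_{\mathrm{II}_t}N_t^\theta\,\Phi Q|v_t|^2\le CtA_t^2$. At each point, the sum of $N_t^{-\theta}$ over the dyadic $t$ with $N_t\ge1$ is bounded. So Cauchy--Schwarz gives
\[
\Big\|\sum_t1_{\mathrm{II}_t}\Phi^{1/2}Q^{1/2}|v_t|\Big\|^2\le C\sum_ttA_t^2 .
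\]

\emph{Step 3: the regions $\mathrm{III}_t$.} For dyadic $m$ with $t\le m^{1/2+\eps}$ we claim that
\begin{equation}\label{eq:III}
\int_{\Omega_2\cap\{d\ge1\}}Q|V_t|^2\le Cm^{-\theta/4}\,tm\,A_t^2 .
\end{equation}
There are $O(\log m)$ values of $t$ for each $m$. So \eqref{eq:III} can be summed over $t$ and $m$, which completes the proof of \eqref{eq:goal}.

To prove the claim, normalize $A_t=1$ and write $V=V_t$. Put $t'=t+m^{1/2}\rho\le2m^{1/2+\eps}$ and
\[
\Theta=|B^\pm V|+m^{1/2}|\sH V|+t'\sum_{j\le2}m^{1-j}|\nabla^jV| .
\]
By Lemma \ref{lem:cluster}(b), $\norm{\Theta}_{L^2(\Omega_c)}\le C_cm^{\eps}\,tm$.

Cover $\Omega_2\cap\{d\ge1\}$ by products of balls of radius $\ell=m^{-\eps}/t'$ centered at points $(x_0,y_0)$ of this set. The radius varies slowly, so fixed dilates of these products can be taken to have bounded overlap. They lie in some $\Omega_c$.

On one such dilate, use normal coordinates at $x_0$ and $y_0$ whose frames are related by $\Pi$. Since $\kappa\le(t'm^{-1/2})^{2-\eps}\le m^{\eps/2}t'^2/m$, we have $\jd^C\kappa\ell\le Ct'/m$. By Lemma \ref{lem:jacobi}, the matrices of the two metrics and of $\Pi$ are $I+O(t'/m)$, and the Christoffel symbols are $O(t'/m)$. In the variables $z=x$ and $z'=x-y$ this gives
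\[
\sH=\partial_z+O(t'/m)\nabla,\qquad\Delta_-=\Delta_z+2\partial_{z'}\cdot\partial_z+O(t'/m)(\nabla^2,\nabla).
\]
From $\xi=2\Phi w$, $\sH\Phi=0$ and Lemma \ref{lem:jacobi} we also get $\ell|\partial_z\xi|\le Ct'$ and $|\partial_{z'}\xi|\le Cm^{1+\eps}$.

Subdivide the range of $z'$ into balls of radius $\ell'=\frac12m^{-1/2-2\eps}\le\ell$. On each resulting cell $\xi=\xi_0+O(m^{1/2+\eps})$, where $\xi_0$ is constant and $|\xi_0|\ge m/C$. Let $\chi_0$ be a cutoff for the cell, on the scale $\ell$ in $z$ and $\ell'$ in $z'$. Put $B_0=\Delta_z+2(\partial_{z'}\pm\xi_0)\cdot\partial_z$ and $T=t'(x_0)m$. The terms of $[B_0,\chi_0]V$ are bounded by constant multiples of
\[
\ell^{-1}(|\nabla V|+m^{1+\eps}|V|),\qquad\ell'^{-1}|\partial_zV|,\qquad\ell^{-1}\ell'^{-1}|V| .
\]
Comparing $B_0$ with \eqref{eq:B}, we conclude that
\[
|B_0(\chi_0V)|+T|\chi_0V|\le Cm^{2\eps}\Theta .
\]

Take the Fourier transform in $z'$. It commutes with multiplication by $Q(z)$, and it turns $B_0$ into an operator of the form in Lemma \ref{lem:ST}. That lemma, H\"older's inequality and Plancherel's theorem give
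\[
\int Q|\chi_0V|^2\le C\Big(\frac{t'}m\Big)^\theta\frac{m^{4\eps}}{tm}\int_{\supp\chi_0}\Theta^2 .
\]
Summing over all cells, the left side of \eqref{eq:III} is at most $Cm^{-\theta/2+7\eps}\,tm$. Since $\eps\le\theta/30$, this proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:solve}}

Let $\cY$ be the Hilbert space of distributions $F=(F_1,F_2)$ for which $|\langle F,u\rangle|\le C\norm{\sS(1+\sS)^{-1/2}u}_\cH$ on $C_c^\infty$, normed by the best constant. For $F\in\cY$ the Riesz representation theorem gives $k$ with $\langle F,u\rangle=\langle k,\sS u\rangle_\cH$ and $\norm{(1+\sS)^{1/2}k}_\cH=\norm{F}_\cY$. Put $\mathcal GF=\cU k$. Then $\cD^*\mathcal GF=F$.

Splitting $u$ at $\sS=1$, and using \eqref{eq:L2} and its mirror image, we get $\norm{\rho_ju}\le C\norm{\sS(1+\sS)^{-1/2}u}_\cH$. Together with Proposition \ref{prop:emb} and duality, this gives
\begin{equation}\label{eq:Y}
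\begin{aligned}
\norm{\mathcal GF}&\le\norm{F}_\cY,&\qquad\norm{\Phi^{-1/2}Q^{1/2}\mathcal GF}&\le C\norm{q}_r^{1/2}\norm{F}_\cY,\\
\norm{\rho_jF}_\cY&\le C\norm{F},&\norm{\Phi^{1/2}Q^{1/2}F}_\cY&\le C\norm{q}_r^{1/2}\norm{F} .
\end{aligned}
\end{equation}

Let $Q_j=\rho^2q_j-V_0$, evaluated in the $j$th variable, and let $\sP_j=P_j-Q_j$. These two operators commute. Let $\cD_Q^*$ be obtained from $\cD^*$ by replacing $P_j$ with $\sP_j$. Write $q_j=q_j'+q_j''$, with $\norm{q_j'}_r$ small and $q_j''$ bounded. By \eqref{eq:Y},
\[
\norm{(\cD^*-\cD_Q^*)\mathcal G}_{\cY\to\cY}\le C\sum_j\Big(\norm{q_j'}_r+(1+\norm{q_j''}_{L^\infty})\sup\rho^{1/2}\Big)\le\frac12
\]
when $\rho_0$ is small. Hence a Neumann series gives, for every $F\in\cY$, a solution of $\cD_Q^*(R,R')=F$ with $\norm{(R,R')}\le2\norm{F}_\cY$. The same $\rho_0$ works for all potentials that are sufficiently close to $q_j$ in $L^r$.

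We take
\[
R_0=e^{-\Phi}(\rho_1\rho_2)^{\frac{n-2}2}W_0,\qquad F_j=-\sP_jR_0=-\rho_j^2e^{-\Phi}(\rho_1\rho_2)^{\frac{n-2}2}(\Delta_{g,j}-q_j)W_0,
\]
where we used \eqref{eq:conf}. Write $q_j=q_j^\sharp+(q_j-q_j^\sharp)$. By the second line of \eqref{eq:Y}, $\norm{F}_\cY$ is bounded by the right side of the estimate in Theorem \ref{thm:solve}. Define
\[
W=e^\Phi(\rho_1\rho_2)^{-\frac{n-2}2}(R_0+R).
\]
Then $\norm{W-W_0}_\Phi=\norm{R}$ satisfies the required estimate, and
\begin{equation}\label{eq:sys}
\sP_1(R_0+R)=\sP_2^*R',\qquad\sP_2(R_0+R)=-\sP_1^*R' .
\end{equation}

Assume first that $q_j\in C_c^\infty(X)$. We show that $\sP_j^*R'=0$, so that $W$ is a joint solution. In this step constants may depend on $q_j$. By \eqref{eq:sys}, $R'\in L^2$ solves the elliptic equation $\Box R'=0$, where $\Box=\sum\sP_j\sP_j^*$. So $R'$ has size $1$, in the terminology used above with $t=1$.

Suppose that $R'$ has size $A$. Let $\chi=\chi(\Phi/m)$, with $\chi\in C_c^\infty(\R)$ constant near $0$. The double commutator below has order two and is supported in some $\Omega_c$, so
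\begin{equation}\label{eq:ims}
\sum_j\norm{\sP_j^*(\chi R')}^2=-\tfrac12\big\langle[\chi,[\chi,\Box]]R',R'\big\rangle\le C_\eta m^{2+\eta}A^2 .
\end{equation}
On the other hand, \eqref{eq:bochner} with $u=(v,0)$, \eqref{eq:hess} and $\dv_1(\Phi\xi)\ge0$ give
\[
\norm{P_1^*v}^2\ge16\int\Phi|\nabla_1v-v\xi|^2-C\int\jd^C\Phi^2|v|^2\ge\int\big(64s\Phi^3-C\jd^C\Phi^2\big)|v|^2 .
\]
Hence $m^3\norm{v}^2\le C\norm{\sP_1^*v}^2$ if $v$ is supported in $\Omega_c$ and $m$ is large. Taking $\chi=0$ near $0$ in \eqref{eq:ims}, we find that $R'$ has size $Am^{-1/2}$. After three such steps it has size $m^{-3/2}$. Now take $\chi=1$ near $0$ in \eqref{eq:ims} and let $m\to\infty$. This gives $\sP_j^*R'=0$.

For general $q_j$, choose $q_j^{(i)}\in C_c^\infty(X)$ converging to $q_j$ in $L^r$. The corresponding joint solutions $W^{(i)}$ satisfy the estimate of the theorem with a constant independent of $i$, and the right sides converge. Since the potentials converge in $L^r$, \eqref{eq:cacc} holds uniformly in $i$. Applied in each variable, it bounds $W^{(i)}$ in $H^1_{\rm loc}(X\times X)$. A weak limit of a subsequence is a joint solution for $q_1,q_2$ that satisfies the same estimate. \qed

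\end{document}
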